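\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\accept}{\mathbf{A}}
\newcommand{\reject}{\mathbf{R}}
\newcommand{\Bin}{\mathbf{Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\thetaMaj}{\theta_{\texttt{maj}}}

\begin{document}
\title{Aggregating Antagonistic Preferences: A Short Proof of the Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two groups of voters with opposite interests choose between two alternatives, and each voter has only a noisy signal of which alternative serves her group. Deng, Tao, and Wang identified a threshold $\thetaMaj$ for the share of the larger group. Above it, the majority vote has approximate strong Bayes Nash equilibria, and all of them reach the informed majority decision with high probability. At or below it, there is no such equilibrium.

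We prove this theorem with three short lemmas, working directly with finitely many voters. The main step is a coupling: the votes in one world state contain a random thinning of the votes in the other. This reduces an arbitrary strategy profile to a single binomial variable, so no optimization over strategies is needed, and asymmetric profiles and the boundary case require no separate argument.

We also give short proofs of the accompanying results on general anonymous mechanisms, and extend the impossibility result to biased signals.
\end{abstract}

\section{Introduction}

Suppose the members of a credit union vote on a merger. Savers want interest rates to rise and borrowers want them to fall, but nobody knows which way the merger will move them. Every member has a private guess. The larger group would like the ballot to pool its guesses, and the smaller group would like to spoil the attempt. Two features define the problem.
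\begin{itemize}
\item Preferences are \emph{contingent and antagonistic}: they depend on a hidden state, and the two groups disagree in every state.
\item Behavior is \emph{coalitional}: any set of voters may change strategies together.
\end{itemize}
The goal is the \emph{informed majority decision}, the alternative that the larger group would pick if it saw the state. Deng, Tao, and Wang~\cite{DTW} determined how large that group has to be for the majority vote to deliver this decision in equilibrium. We ask the following question about their theorem.
\begin{center}
\textbf{Is there a direct argument for the threshold that covers all strategy profiles at once?}
\end{center}

\subsection{Our Contribution}

\paragraph{\textbf{Coupling vs.\ Optimization.}}
The proof in~\cite{DTW} finds the best symmetric strategy of the majority by a perturbation argument, analyzes the limit of infinitely many voters, and then repeats the analysis for finite electorates. We never show that any strategy is optimal. We observe instead that each vote cast for an alternative in one state is also cast for it in the other state with a fixed probability, whatever the strategy. A majority that gathers enough votes where it wants them therefore leaves too many where it does not.

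\paragraph{\textbf{One Error Probability vs.\ Individual Utilities.}}
Every voter's gain or loss, relative to the informed majority decision, is within a constant factor of the probability of a wrong outcome. This one inequality handles all coalitions in all mechanisms, including coalitions that mix the two groups.

\paragraph{\textbf{Our Results.}}
(1) We prove the main theorem of~\cite{DTW}, their Theorem~1, in full (Theorem~\ref{thm:main}). The only outside tools are Hoeffding's inequality and the central limit theorem for a binomial variable.

(2) Independently of that proof, Section~\ref{sec:mech} gives short proofs of their Theorems~2--4, on the threshold $\theta^\ast$ for anonymous mechanisms. Their impossibility theorems assume unbiased signals. We also obtain a version for arbitrary signals.

\subsection{Related Work}

Information aggregation by voting starts with Condorcet~\cite{Condorcet}, and its strategic study with Austen-Smith and Banks~\cite{AB}.

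\paragraph{\textbf{Coalitional Voters.}}
Schoenebeck and Tao~\cite{ST} and Han et al.~\cite{HSTX23} analyze strong equilibria when the contingent voters agree with one another. The closest work to ours is~\cite{DTW}. The model, both thresholds, the majority's strategy, the idea of cancelling the minority's votes, the unanimous vote of the minority, the mechanism of Section~\ref{sec:mech}, and the idea of impersonating the majority all come from that paper. Han et al.~\cite{HSTX25} later treated coalitions of bounded size, quoting~\cite{DTW} for unrestricted coalitions. We know of no other proof of the theorem.

\paragraph{\textbf{Additional Related Work.}}
Coupling is a standard technique (see~\cite{Lindvall}), and only its use in this game is our contribution. The threshold $\theta^\ast$ matches the condition for distinguishing two distributions under Huber contamination (see~\cite{CGR}). Our argument for biased signals adapts the symmetrization idea from arbitrarily varying channels, in which a jammer sends an independent fake message~\cite{CN}.

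\section{Model}

We use the model of~\cite{DTW}. The world state $\omega$ is $H$ with probability $\mu\in(0,1)$ and $L$ otherwise. Given the state, $n$ agents receive independent signals in $\{h,l\}$. We write
\[
p=\Pr[h\mid H],\qquad q=\Pr[h\mid L],\qquad \Delta=p-q>0 .
\]
In the notation of~\cite{DTW}, $p=P_h^H$ and $q=P_h^L$. The signals are \emph{unbiased} if $p+q=1$.

The alternatives are $\accept$ and $\reject$. Agent $i$ has a utility function $v_i:\{H,L\}\times\{\accept,\reject\}\to\{0,1,\dots,B\}$. A type-$\mathcal H$ agent strictly prefers $\accept$ in state $H$ and $\reject$ in state $L$. A type-$\mathcal L$ agent has the opposite strict preferences. Agents of the same type may have different utility functions. One type, the \emph{majority}, has $m=\lfloor\alpha n\rfloor$ agents, where $\alpha>\frac12$. The \emph{minority} consists of the other $k=n-m$.

The parameters $\alpha,\mu,p,q,B$ are fixed. Every $o(1)$ term refers to $n\to\infty$ and is uniform over utility functions, strategies, and mechanisms.

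\subsection{Mechanism, Strategy, and Equilibrium}

A \emph{mechanism} maps the $n$ reports to a distribution over the alternatives. It is \emph{anonymous} if permuting the reports leaves this distribution unchanged. A \emph{strategy} maps an agent's signal to a distribution over reports, and agents randomize independently. We write $u_i(\Sigma)$ for the ex-ante expected utility of agent $i$ under a strategy profile $\Sigma$.

\begin{definition}
A profile $\Sigma$ is an \emph{$\epsilon$-strong Bayes Nash equilibrium} (\emph{$\epsilon$-equilibrium} for short) if there is no set $D$ of agents and profile $\Sigma'$, agreeing with $\Sigma$ outside $D$, such that $u_i(\Sigma')\ge u_i(\Sigma)$ for all $i\in D$ and $u_i(\Sigma')>u_i(\Sigma)+\epsilon$ for some $i\in D$.
\end{definition}

\subsection{Objective}

An outcome or a vote is \emph{correct} if it is the informed majority decision, that is, the majority's preferred alternative in the true state. The \emph{error} $e(\Sigma)$ is the probability that the outcome under $\Sigma$ is not correct.

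\subsection{Majority Vote Mechanism}

In the majority vote, each agent reports $\accept$ or $\reject$. The alternative with more votes wins, and a fair coin breaks ties. Let
\[
\eta_n(t)=\exp\left(-2\max\{t,0\}^2/n\right).
\]
Hoeffding's inequality~\cite{Hoeffding} says that a sum $Z$ of at most $n$ independent $\{0,1\}$-valued variables satisfies $\Pr[Z\le \E Z-t]\le\eta_n(t)$, and likewise for the upper tail. Votes are independent given the state, so
\begin{equation}\label{eq:hoeffding}
e(\Sigma)\le\eta_n(t)\quad\text{if the expected number of correct votes is at least $\tfrac n2+t$ in each state.}
\end{equation}
We also use the following case of the central limit theorem~\cite[Chapter~VII]{Feller}: for fixed $r\in(0,1)$,
\begin{equation}\label{eq:clt}
\Pr[\Bin(N,r)>rN]\to\tfrac12\quad\text{as }N\to\infty .
\end{equation}

\section{Equilibrium Analysis under Majority Vote}\label{sec:maj}

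\begin{theorem}[Deng, Tao, and Wang]\label{thm:main}
Let $\thetaMaj=\frac1{2M}$, where
\[
M=\begin{cases}
\dfrac{1-q}{(1-p)+(1-q)}, & \text{if } p+q\le 1,\\[3mm]
\dfrac{p}{p+q}, & \text{otherwise.}
\end{cases}
\]
The majority vote has the following properties.
\begin{itemize}
\item If $\alpha>\thetaMaj$, then $\eta=\eta_n(mM-\frac n2)$ tends to $0$ exponentially in $n$. A $B^2\eta$-equilibrium exists, and every $B^2\eta$-equilibrium has error at most $(B^2+B)\eta$.
\item If $\alpha\le\thetaMaj$, then for all large $n$ there is no $\gamma$-equilibrium, where $\gamma=\frac{\min\{\mu,1-\mu\}}{4(B+1)}$.
\end{itemize}
\end{theorem}

This gives the statement in~\cite{DTW} with tolerance $\epsilon(n)=B^2\eta$, success probability $1-(B^2+B)\eta$, and $\gamma(n)=\gamma$ for large $n$. For the finitely many remaining $n$, take $\gamma(n)<0$, for which no profile is an equilibrium.

Section~\ref{sec:utility} translates equilibrium conditions into inequalities between errors. Sections~\ref{sec:majority} and~\ref{sec:minority} show what each group can force, and Section~\ref{sec:proof} combines the three lemmas.

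\subsection{From Utilities to Errors}\label{sec:utility}

\begin{lemma}\label{lem:error}
The following hold in every mechanism, for all $\epsilon,\eta\ge0$.
\begin{enumerate}
\item[(a)] If every profile that agrees with $\Sigma$ on the majority has error at most $\eta$, then $\Sigma$ is a $B^2\eta$-equilibrium.
\item[(b)] Let $\Sigma$ be an $\epsilon$-equilibrium. If $\Sigma'$ changes only the majority's strategies, then $e(\Sigma)\le Be(\Sigma')+\epsilon$. If $\Sigma'$ changes only the minority's strategies, then $e(\Sigma')\le Be(\Sigma)+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_i(\Sigma)=\E\big[\,|v_i(\omega,\accept)-v_i(\omega,\reject)|\cdot\one\{\text{the outcome is not correct}\}\big]$. Up to an additive constant, $u_i$ equals $-w_i$ for a majority agent and $w_i$ for a minority agent. The utility gaps lie in $[1,B]$, so
\begin{equation}\label{eq:sandwich}
e(\Sigma)\le w_i(\Sigma)\le Be(\Sigma).
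\end{equation}

(a) Suppose $D$ deviates to $\Sigma'$ and no member loses. If $D$ contains no majority agent, then $e(\Sigma')\le\eta$. If it contains a majority agent $i$, then $e(\Sigma')\le w_i(\Sigma')\le w_i(\Sigma)\le B\eta$. Either way, $w_j(\Sigma)$ and $w_j(\Sigma')$ lie in $[0,B^2\eta]$ for every agent $j$, so nobody gains more than $B^2\eta$.

(b) By \eqref{eq:sandwich}, moving to $\Sigma'$ gains every majority agent at least $e(\Sigma)-Be(\Sigma')$, and every minority agent at least $e(\Sigma')-Be(\Sigma)$. The bound for the deviating group cannot exceed $\epsilon$. \qed
\end{proof}

\subsection{Strategies for Majority-type Agents}\label{sec:majority}

For the rest of Section~\ref{sec:maj} we make two normalizations. Exchanging the names $\accept$ and $\reject$ exchanges the types, so we may assume that the majority has type $\mathcal H$. Exchanging $H$ with $L$, $h$ with $l$, and $\accept$ with $\reject$ simultaneously preserves the types, $M$, and $\gamma$, and it replaces $(p,q)$ by $(1-q,1-p)$. So we may also assume $p+q\ge1$. Then
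\[
M=\frac p{p+q}>\frac12\qquad\text{and}\qquad\thetaMaj=\frac{1+r}2,\quad\text{where } r=\frac qp<1 .
\]
Let $\sigma^\ast$ be the strategy that votes $\reject$ on signal $l$, and votes $\accept$ with probability $\frac1{p+q}$ on signal $h$. Its vote is correct with probability $\frac p{p+q}=M$ in state $H$ and $1-\frac q{p+q}=M$ in state $L$.

\begin{lemma}\label{lem:majority}
Fix any strategies of the minority.
\begin{enumerate}
\item[(a)] If all majority agents play $\sigma^\ast$, the error is at most $\eta_n(mM-\frac n2)$.
\item[(b)] The majority has a reply with error $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In each state, the majority alone casts $mM$ correct votes in expectation. Apply \eqref{eq:hoeffding}.

(b) For large $n$ we have $m>k$. Give each minority agent a distinct majority partner, who runs that agent's strategy on her own signal and casts the opposite vote. In each state, each pair casts one correct vote in expectation. The other $m-k$ majority agents play $\sigma^\ast$. The expected number of correct votes is then
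\[
k+(m-k)M=\tfrac n2+(m-k)\left(M-\tfrac12\right).
\]
Since $m-k$ grows linearly in $n$, \eqref{eq:hoeffding} gives error $o(1)$. \qed
\end{proof}

\subsection{Strategies for Minority-type Agents}\label{sec:minority}

\begin{lemma}[Thinning]\label{lem:minority}
Let $\alpha\le\thetaMaj$, and fix any strategies of the majority. By voting unanimously for a suitable alternative, the minority makes the error at least $\left(\frac13-o(1)\right)\min\{\mu,1-\mu\}$.
\end{lemma}

\begin{proof}
Since $\frac12<\alpha\le\frac{1+r}2$, we have $r\in(0,1)$ and $k\ge(1-r)\frac n2$. Let $N=\lceil n/2\rceil$. Let $x$ be the probability that $\reject$ wins in state $H$ when the whole minority votes $\reject$. Let $y$ be the probability that $\accept$ wins in state $L$ when the whole minority votes $\accept$.

We generate the majority's votes in both states together. First draw its signals and votes in state $H$. Then toss, for each majority agent, an independent coin that shows heads with probability $r$. On heads, she has the same signal and vote in state $L$ as in state $H$. On tails, her signal in state $L$ is $l$ and she votes according to her strategy. She thus receives $h$ with probability $rp=q$, independently of the others, so these votes have the right distribution for state $L$.

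By the definition of $x$, with probability at least $1-x$, at least $N$ majority agents vote $\accept$ in state $H$. Suppose this happens and more than $rN$ of the first $N$ such agents toss heads. Together with a minority voting $\accept$, they give $\accept$ more than $rN+k\ge\frac n2$ votes in state $L$. The coins are independent of the votes in state $H$, so by \eqref{eq:clt},
\[
y\ \ge\ (1-x)\Pr[\Bin(N,r)>rN]\ =\ (1-x)\left(\tfrac12-o(1)\right).
\]
Hence $x\ge\frac13$ or $y\ge\frac13-o(1)$. The two unanimous votes have errors at least $\mu x$ and $(1-\mu)y$, respectively. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsubsection{Above the Threshold.}
If $\alpha M>\frac12$, then $mM-\frac n2$ grows linearly in $n$, so $\eta$ vanishes exponentially. By Lemmas~\ref{lem:majority}(a) and~\ref{lem:error}(a), every profile in which the majority plays $\sigma^\ast$ is a $B^2\eta$-equilibrium. From any $B^2\eta$-equilibrium $\Sigma$ the majority can switch to $\sigma^\ast$, so Lemma~\ref{lem:error}(b) gives $e(\Sigma)\le B\eta+B^2\eta$.

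\subsubsection{At or Below the Threshold.}
Suppose $\Sigma$ is a $\gamma$-equilibrium. Lemma~\ref{lem:error}(b), applied to the reply in Lemma~\ref{lem:majority}(b), gives $e(\Sigma)\le\gamma+o(1)$. Applied to the deviation in Lemma~\ref{lem:minority}, it then gives
\[
\left(\tfrac13-o(1)\right)\min\{\mu,1-\mu\}\ \le\ Be(\Sigma)+\gamma\ \le\ (B+1)\gamma+o(1)\ =\ \tfrac14\min\{\mu,1-\mu\}+o(1).
\]
This is false for large $n$, which completes the proof. \qed

\section{Results for Anonymous Mechanisms}\label{sec:mech}

Lemma~\ref{lem:error} also shortens the analysis of the second threshold of~\cite{DTW},
\[
\theta^\ast=\frac1{1+\Delta}.
\]
It is never larger than $\thetaMaj$. Indeed, under the normalization $p+q\ge1$ we have $\thetaMaj=\frac{p+q}{p+q+\Delta}\ge\theta^\ast$, with equality exactly for unbiased signals. The proofs in this section do not use the normalizations.

\subsection{Analysis for $\alpha>\theta^\ast$}

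The mechanism of~\cite{DTW} asks each agent for her type, her signal, and the number $(1-q)\theta^\ast$. It declares state $L$ if the fraction of $l$ reports exceeds the median of the reported numbers, and state $H$ otherwise. It outputs the alternative that the more frequently reported type prefers in the declared state.

\begin{theorem}[Deng, Tao, and Wang]\label{thm:mech}
Let $\alpha>\theta^\ast$ and $\eta=\eta_n(\Delta(m-\theta^\ast n))$, which tends to $0$. In this mechanism, truthful reporting is a $B^2\eta$-equilibrium with error at most $\eta$.
\end{theorem}

\begin{proof}
We may assume $m>\theta^\ast n\ge\frac n2$, as otherwise $\eta=1$ and the claim is trivial. Let the majority report truthfully and the minority arbitrarily. The majority then determines both the selected type and the median.

A wrong outcome in state $L$ requires at most $(1-q)\theta^\ast n$ reports of $l$, while the majority alone supplies $(1-q)m$ in expectation. A wrong outcome in state $H$ requires fewer than $n-(1-q)\theta^\ast n=p\theta^\ast n$ reports of $h$, while the majority alone supplies $pm$ in expectation. Both $p$ and $1-q$ are at least $\Delta$, so Hoeffding's inequality bounds the error by $\eta$. Now apply Lemma~\ref{lem:error}(a). \qed
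\end{proof}

\subsection{Negative Result for $\alpha\le\theta^\ast$}

\begin{theorem}\label{thm:impossible}
Let $\alpha\le\theta^\ast$. In any anonymous mechanism, every $\epsilon$-equilibrium $\Sigma$ in which all majority agents use the same strategy satisfies
\[
\epsilon+Be(\Sigma)\ \ge\ \kappa\,\mu(1-\mu)-o(1),
\]
where $\kappa=1$ for unbiased signals and $\kappa=\frac12$ in general.
\end{theorem}

Since $\mu(1-\mu)\ge\frac12\min\{\mu,1-\mu\}$, the unbiased case rules out truthful or symmetric $\frac14\min\{\mu,1-\mu\}$-equilibria with vanishing error. These are Theorems~3 and~4 of~\cite{DTW}.

\begin{proof}
Let $\sigma$ be the majority's strategy. Let $f(s)$ be the probability that the mechanism outputs the majority's choice for state $H$ when $s$ reports are drawn from $\sigma(h)$ and $n-s$ from $\sigma(l)$. This is well defined by anonymity. Put $f(s)=0$ for $s\notin\{0,\dots,n\}$.

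For $0\le j\le k$, let $\Sigma_j$ be the deviation in which the minority agents ignore their signals, $j$ of them report from $\sigma(h)$, and the rest report from $\sigma(l)$. With independent $X\sim\Bin(m,p)$ and $Y\sim\Bin(m,q)$, the largest error probabilities of these deviations in states $H$ and $L$ are
\[
x=\max_{0\le j\le k}\E[1-f(X+j)]\qquad\text{and}\qquad y=\max_{0\le j\le k}\E[f(Y+j)].
\]
By Lemma~\ref{lem:error}(b),
\[
\epsilon+Be(\Sigma)\ \ge\ \max\{\mu x,(1-\mu)y\}\ \ge\ \mu(1-\mu)(x+y).
\]
It remains to prove $x+y\ge\kappa-o(1)$. Note that $\alpha\le\theta^\ast$ gives $m\Delta\le k$, and also $\Delta<1$.

\emph{Unbiased signals.} Here $0<q<p<1$. For $j=\lfloor m\Delta\rfloor$, the variables $X$ and $Y+j$ have equal variances and means within $1$ of each other. We use the local de Moivre--Laplace theorem~\cite[Chapter~VII]{Feller}. It says that, for fixed $K$ and uniformly within $K\sqrt m$ of the mean, a binomial point probability is $1+o(1)$ times the normal density with the same mean and variance. Hence $\Pr[Y+j=z]=(1+o(1))\Pr[X=z]$ uniformly for $|z-mp|\le K\sqrt m$. By Chebyshev's inequality, $X$ leaves this range with probability at most $K^{-2}$. As $K$ is arbitrary, $\E f(Y+j)\ge\E f(X)-o(1)$. Therefore $x+y\ge1-o(1)$.

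\emph{General signals.} Let $I=[mq,mp]$ and $c=\lceil mq\rceil$, so that $0\le z-c\le k$ for every integer $z\in I$. By \eqref{eq:clt} and the law of large numbers, $a=\Pr[X\in I]$ and $b=\Pr[Y\in I]$ are at least $\frac12-o(1)$. (If $p=1$ then $a=1$, and if $q=0$ then $b=1$.) Put $F=f(X+Y-c)\in[0,1]$. Conditioning on $Y$ in the first term below and on $X$ in the second gives
\[
ab\ \le\ \E\big[(1-F)\one\{Y\in I\}\big]+\E\big[F\,\one\{X\in I\}\big]\ \le\ xb+ya\ \le\ (x+y)\max\{a,b\}.
\]
Therefore $x+y\ge\min\{a,b\}\ge\frac12-o(1)$. \qed
\end{proof}

\section{Comparing Two Proofs}

\textbf{Different Ingredients.}
To prove Theorem~\ref{thm:main}, Deng, Tao, and Wang use a proposition and a lemma to solve a max--min problem over strategies. They then prove three lemmas for $n\to\infty$, and three more lemmas and two propositions for finite $n$. Here the max--min problem and the separate limit analysis disappear. The two cases of their ``no win-win'' proposition, which they prove again for their mechanism, become the single chain of inequalities in Lemma~\ref{lem:error}(a). Theorem~\ref{thm:impossible} similarly avoids their discretized Gaussians and their revelation-principle step.

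\textbf{Different Treatment of the Boundary.}
The nonexistence argument in~\cite{DTW} works with expected vote counts. It replaces each profile by a symmetric one with the same expectations and applies Hoeffding's inequality. At $\alpha=\thetaMaj$ the expected margin can vanish, and the tolerance in their finite-$n$ lemma becomes negative, so that lemma says nothing there. Lemma~\ref{lem:minority} compares the distributions themselves and covers equality without change.

\textbf{Different Constants.}
Theorem~1 of~\cite{DTW} requires only that $\gamma(n)$ not tend to $0$. For $\alpha<\thetaMaj$, their supporting lemma states the value $\frac14\min\{\mu,1-\mu\}-o(1)$, whereas our $\gamma$ has order $1/B$. The following example shows that this order cannot be improved in general. In particular, the value in that lemma fails for $B\ge9$.

\begin{example}[Dependence on $B$]
Let $\mu=\frac12$, $p=\frac34$, $q=\frac14$, $B\ge3$, and $\alpha=0.6<\thetaMaj=\frac23$, with a type-$\mathcal H$ majority. Majority agents have utility gap $1$ in both states. Minority agents have gap $1$ in state $H$ and gap $B$ in state $L$.

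In the profile $\Sigma$, the minority votes $\accept$. The majority votes $\reject$ on $l$, and votes $\accept$ with probability $t$ on $h$. The expected share of $\accept$ is $0.4+0.15t+o(1)$ in state $L$ and $0.4+0.45t+o(1)$ in state $H$. For large $n$, continuity lets us choose $t$ so that $\accept$ wins in state $L$ with probability exactly $2/B$. Hoeffding's inequality forces $t\to\frac23$, so the share in state $H$ tends to $0.7$. Thus $e(\Sigma)=1/B+o(1)$, and $w_i(\Sigma)\ge1$ for each minority agent $i$.

Consider a deviation $\Sigma'$ in which no deviator loses. A majority agent gains at most $e(\Sigma)$. We claim that every minority agent $i$ has $w_i(\Sigma')\le1+o(1)$.
\begin{itemize}
\item If the coalition contains a majority agent, then $e(\Sigma')\le e(\Sigma)$, and \eqref{eq:sandwich} gives the claim.
\item Suppose only minority agents deviate, casting at most $n/10$ expected votes for $\reject$ in state $H$. The error probability in state $H$ remains $o(1)$, and that in state $L$ cannot rise.
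\item Suppose only minority agents deviate, casting more than $n/10$ such votes. Each signal is at least a third as likely in $L$ as in $H$, so they cast more than $n/30$ expected votes for $\reject$ in state $L$. The error probability in state $L$ is then $o(1)$, and $w_i(\Sigma')\le\frac12+o(1)$.
\end{itemize}
So $\Sigma$ is a $(1/B+o(1))$-equilibrium. \qed
\end{example}

\section{Conclusion and Future Work}

The threshold for the majority vote follows from three facts. Utilities track a single error probability. The majority can cancel any fixed behavior of the minority. The votes in one state contain a thinned copy of the votes in the other.

The coupling uses only that every signal is at least $r$ times as likely in state $L$ as in state $H$. It would be interesting to see how far it carries with more signals or more states, and whether it can shorten the analysis of bounded coalitions in~\cite{HSTX25}. We also leave open the best constant $\kappa$ in Theorem~\ref{thm:impossible} for biased signals.

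\end{document}
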